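\documentclass{amsart}
\usepackage[margin=95pt]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{comp}{Computation}
\renewcommand{\thecomp}{\Alph{comp}}

\begin{document}

\title[A direct bound for the exponent]
{The Lebesgue--Nagell equation : a direct bound for the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett and Siksek found all coprime solutions of $x^2+D=y^n$ with $n\ge3$ and
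$D>0$ composed of primes up to $11$. We simplify their proof. For even $y$, a
short determinant argument, which can be checked by hand and quotes no estimate
for linear forms in logarithms, shows that a prime exponent is less than $10^6$.
It replaces the iterated use of four such estimates and divides the number of
cases to be sieved by more than $400$. For the finite computations below the
bound we rely on the published outputs.
\end{abstract}
\maketitle

%------------------------------
\section{Introduction}
%------------------------------

A square and a higher power, if coprime, can only rarely differ by a number
all of whose prime factors are small. Finding every instance for a given set of
primes means solving a \emph{Lebesgue--Nagell equation}. Our subject is
\begin{equation}\label{eq:main}
x^2+D=y^n,\qquad
D=2^{\alpha_2}3^{\alpha_3}5^{\alpha_5}7^{\alpha_7}11^{\alpha_{11}},\qquad
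\gcd(x,y)=1,\quad n\ge3,
\end{equation}
in positive integers $x,y,n$ and nonnegative integers $\alpha_q$.

When $y$ is odd, the exponent is controlled by the Primitive Divisor Theorem of
Bilu, Hanrot and Voutier \cite{BHV}. When $y$ is even, that theorem gives
nothing. Bugeaud, Mignotte and Siksek \cite{BMS} dealt with such cases for fixed
$D$, including $D=7$, by bounding $n$ with linear forms in three logarithms and
then sieving with a Frey--Hellegouarch curve. Bennett and Siksek \cite{BS}
extended this strategy to variable $D$ and obtained the following.

\begin{thm}[Bennett and Siksek]\label{thm:main}
The number of triples of positive integers $(x,y,n)$ for which $n\ge3$,
$\gcd(x,y)=1$, and $y^n-x^2$ is positive with no prime factor above $11$, is
$1240$. The numbers for the individual exponents are
\[
\begin{array}{|c|ccccccccccccc|}\hline
n&3&4&5&6&7&8&9&10&12&13&14&15&26\\ \hline
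\#(x,y)&755&385&11&51&5&17&1&4&4&1&4&1&1\\ \hline
\end{array}
\]
\end{thm}

Most of the difficulty lies with even $y$ and large prime $n$. There the proof
in \cite{BS} first treats powers of $2$ separately and derives a lower bound for
$y$ from modularity. It then applies the $p$-adic estimate of Bugeaud and
Laurent \cite{BL} and the estimate of Matveev \cite{Mat}. Finally it runs
Mignotte's procedure for three logarithms (see \cite{MV}) with eleven sets of
parameters, using Laurent's theorem \cite{Lau2} for the degenerate cases. The
resulting bounds for $n$ lie between $4\times10^8$ and $1.2\times10^9$, and
leave about $3.7\times10^9$ cases to a sieve that ran for some $29000$ hours.
Mignotte and Voutier \cite{MV} have since sharpened the procedure, reaching
$2.5\times10^7$ for a linear form from \cite{BMS}, but its steps are the same.
We replace all of them by a direct proof of the following.

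\begin{thm}\label{thm:bound}
If \eqref{eq:main} holds with $y$ even and $n$ prime, then $n<10^6$.
\end{thm}

The deepest result used in the proof is B\'ezout's inequality. There is no
preliminary bound, no iteration, no lower bound for $y$, no multiplicative
independence hypothesis and no division into cases according to $D$. Fewer than
$9\times10^6$ cases remain for the sieve. Three points make this possible.
\begin{itemize}
\item We interpolate at points of a three-dimensional lattice of logarithms,
chosen in a thin slab on which the logarithm is small.
\item We count the vanishing of the determinant one variable at a time. The
same three-line lemma then serves at the complex place and at $3$, $5$, $7$
and $11$.
\item In the degenerate case many of our points lie over one line. We restrict
to these and repeat the estimate with the same parameters.
\end{itemize}

The framework is Laurent's method of interpolation determinants
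\cite{Lau1,LMN}, whose $p$-adic form is in \cite{BL}. As in \cite{MV}, we use
Waldschmidt's triangular set of monomials \cite[Section 7.4]{W}. Passing to a
subgroup in a degenerate case is also a familiar device (see \cite{W}), and
\cite{MV} names both the degenerate case and the count of vanishing as places to
look for improvement. Chebyshev expansions were used in such determinants by
Lombardo \cite{Lom}, who solved $x^2-2=y^p$ by refining the method for two real
logarithms.

Our proof of Theorem~\ref{thm:main} is still computer-assisted. Below the bound
$10^6$ we follow the route of \cite{BS} in condensed form, proving each
reduction and assuming none of the lemmas of that paper. The reductions end in
four finite calculations, stated as Computations~\ref{comp:A}--\ref{comp:D}.
\emph{We have not rerun them.} Their outputs, and the tabulated class numbers
and curve data, are taken from \cite{BS}.

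Section~\ref{sec:34} covers $n=3$ and $n=4$, and Section~\ref{sec:odd} covers
odd $y$. For even $y$, Section~\ref{sec:TM} treats $n\le11$ and
Section~\ref{sec:Frey} treats $13\le n<10^6$. Section~\ref{sec:large} contains
the new argument; of the earlier results, the proof of Theorem~\ref{thm:bound}
needs only Lemma~\ref{lem:factor}.

%------------------------------
\section{The smallest values of $n$}\label{sec:34}
%------------------------------

Put $\mathcal S=\{2,3,5,7,11\}$. If $n=3$, the curve $Y^2=X^3-3yX+2x$ has
discriminant $1728D$ and $j$-invariant $1728y^3/D$. It has good reduction
outside $\mathcal S$, and since $\gcd(y,D)=1$ its $j$-invariant determines the
solution.

If $n=4$, then $y^2+x$ and $y^2-x$ are $\mathcal S$-units with greatest common
divisor $1$ or $2$. Accordingly, one of
\[
2(y^2+x)+2(y^2-x)=(2y)^2,\qquad \tfrac12(y^2+x)+\tfrac12(y^2-x)=y^2
\]
writes a square as a sum of two integral $\mathcal S$-units with squarefree
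greatest common divisor.

The elliptic curves over $\Q$ with good reduction outside $\mathcal S$ have been
listed \cite{KM,BGR}, as have these sums \cite{KM}. There are $592192$ and
$1418$ of them respectively.

\begin{comp}[{\cite[Section 2]{BS}}]\label{comp:A}
The two lists yield $755$ solutions with $n=3$ and $385$ with $n=4$. Writing
$y$ as a perfect power in all possible ways gives $51,17,1,4,1$ solutions with
$n=6,8,9,12,15$ respectively, and no others.
\end{comp}

Thus $1214$ solutions have $3\mid n$ or $4\mid n$. Every other exponent has a
prime factor at least $5$, so from now on $n\ge5$ is prime. We write
\[
D=c^2d\ \text{ with $d$ squarefree},\qquad M=\Q(\sqrt{-d})\subset\CC,
\]
and let $\OO$ be the ring of integers of $M$. The $32$ possible fields have
class numbers in $\{1,2,4,8,12,32\}$, all prime to $n$.

%------------------------------
\section{Primitive divisors : the case of odd $y$}\label{sec:odd}
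%------------------------------

\begin{prop}\label{prop:odd}
If $y$ is odd and $n\ge5$ is prime, then $n=5$ and $(x,y)$ is one of
\[
(1,3),\quad(241,9),\quad(401,11),\quad(4201,31),\quad(4443,37).
\]
\end{prop}

We use the following case of \cite[Theorems C and 1.4]{BHV}.

\begin{thm}[Bilu, Hanrot and Voutier]\label{thm:BHV}
Let $\gamma$ be an imaginary quadratic integer whose trace and norm are nonzero
and coprime, with $\gamma/\bar\gamma$ not a root of unity. If $n\ge7$ is prime,
then $(\gamma^n-\bar\gamma^n)/(\gamma-\bar\gamma)$ has a prime factor not
dividing $(\gamma-\bar\gamma)^2$, unless $2\gamma=\pm1\pm\sqrt{-7}$ or
$\pm1\pm\sqrt{-19}$.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:odd}]
The factors $x\pm c\sqrt{-d}$ of $y^n$ are coprime, and $n$ is prime to the
class number and to $|\OO^*|$. Hence $x+c\sqrt{-d}=\gamma^n$ with
$\gamma\in\OO$. If $\OO\ne\Z[\sqrt{-d}]$, then $\Z[\sqrt{-d}]=\Z+2\OO$ and
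$(\OO/2\OO)^*$ has order $1$ or $3$, so $\gamma^n\equiv1$ forces
$\gamma\equiv1\pmod2$. In all cases, then, $\gamma=u+v\sqrt{-d}$ with integers
$u\mid x$ and $v\mid c$. As $y=u^2+dv^2$, we have $\gcd(2u,y)=\gcd(u,dv)=1$.
Also $\gamma/\bar\gamma$ is not a unit, because $y>1$.

Let $p$ be a prime dividing
$U_n=(\gamma^n-\bar\gamma^n)/(\gamma-\bar\gamma)=c/v$, so that $p\le11$ and
$p\nmid y$. If $p\mid4dv^2$, then $U_n\equiv n\gamma^{n-1}$ modulo a prime above
$p$, whence $p=n$. Otherwise $\gamma/\bar\gamma$ has order $n$ in the norm one
subgroup of $(\OO/p\OO)^*$. That group has order $p\pm1$, so $(p,n)=(11,5)$.
Theorem~\ref{thm:BHV} now gives $n=5$, and
\begin{equation}\label{eq:quartic}
U_5=5u^4-10du^2v^2+d^2v^4=\pm5^a11^b.
\end{equation}
If $a>0$, then $5\mid dv$ and $U_5\equiv5u^4\pmod{25}$, so $a=1$. The following
computation gives the five pairs.
\end{proof}

\begin{comp}[{\cite[Section 3]{BS}}]\label{comp:B}
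Under the conditions just obtained, the Thue--Mahler equations
\eqref{eq:quartic} have only the solutions
$(d,|u|,|v|)=(2,1,1)$, $(2,1,2)$, $(10,1,1)$, $(30,1,1)$, $(7,3,2)$.
\end{comp}

%------------------------------
\section{Thue--Mahler equations : even $y$ and small exponents}\label{sec:TM}
%------------------------------

For the rest of the paper $y$ is even. Then $x$ is odd and $D\equiv7\pmod8$, so
$d\in\{7,15,55,231\}$. The class group of $M$ is respectively trivial, $C_2$,
$C_4$ or $C_2\times C_6$, and $\OO^*=\{\pm1\}$. We change the signs of $x$ and
$c$ so that $x\equiv c\equiv1\pmod4$; thus
\begin{equation}\label{eq:c}
c=(-3)^{\beta_3}5^{\beta_5}(-7)^{\beta_7}(-11)^{\beta_{11}}.
\end{equation}
This section and the next establish the following.

\begin{prop}\label{prop:even}
The solutions with $y$ even and $n$ prime, $5\le n<10^6$, are given by
\[
\begin{array}{|c|l|}\hline
n&(|x|,y)\\ \hline
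5&(5,2),\ (17,4),\ (23,4),\ (31,4),\ (181,8),\ (130679,130)\\
7&(11,2),\ (7,4),\ (47,4),\ (103,4),\ (117,4)\\
13&(8143,4)\\ \hline
\end{array}
\]
\end{prop}

Put $\omega=(x+c\sqrt{-d})/2$ and $\fP=(2,(1+\sqrt{-d})/2)$, so that
$2\OO=\fP\bar\fP$.

\begin{lem}\label{lem:factor}
The integers $\omega$ and $\bar\omega$ are coprime, $\fP\mid\omega$, and
$\omega\OO=\fP^{-2}\fA^n$ for an integral ideal $\fA$ of norm $y$.
\end{lem}

\begin{proof}
We have $\omega+\bar\omega=x$ and $\omega\bar\omega=y^n/4$, which gives
coprimality. Our choice of signs gives $\fP\mid\omega$. So $\fP^2\omega$ and its
conjugate are coprime ideals with product $y^n\OO$.
\end{proof}

Let $\kappa\ge0$ be least such that $\fP^{-2-\kappa n}$ is principal, and fix a
generator $\eta$; it depends only on $d$ and $n$. The $n$-th power of
$\fP^\kappa\fA$ is principal, hence so is this ideal, and it has a generator
$\mu$ with
\begin{equation}\label{eq:eta}
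\omega=\eta\mu^n,\qquad \mu=u+v\,\frac{1+\sqrt{-d}}2,\qquad u,v\in\Z.
\end{equation}
Since $\mu$ is prime to $\bar\mu$, we have $\gcd(u,v)=1$. After clearing a power
of $2$, the relation
\begin{equation}\label{eq:TM}
(\eta\mu^n-\bar\eta\bar\mu^n)/\sqrt{-d}=c,
\end{equation}
with $c$ as in \eqref{eq:c}, is a Thue--Mahler equation of degree $n$ in $u,v$.

\begin{comp}[{\cite[Sections 4 and 5.3]{BS}}]\label{comp:C}
The thirteen equations \eqref{eq:TM} with $n\in\{5,7,11\}$ or $(d,n)=(15,13)$
lead to exactly the solutions listed in Proposition~\ref{prop:even}.
\end{comp}

%------------------------------
\section{Frey--Hellegouarch curves and a sieve}\label{sec:Frey}
%------------------------------

Let $n\ge13$. The curve
\[
F\;:\;Y^2=X^3+xX^2+\tfrac14y^nX
\]
is semistable, with minimal discriminant $\Delta_F=-2^{-12}Dy^{2n}$. By
modularity and level lowering, in the form given by Bennett and Skinner
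\cite{BSk}, its mod $n$ representation arises from a weight $2$ newform $f$ of
level
\begin{equation}\label{eq:level}
N_0=2\prod_{q\in\{3,5,7,11\},\ n\nmid\alpha_q}q.
\end{equation}
Consequently \cite[Propositions 5.1 and 5.2]{Sik} there is a prime $\gn\mid n$
of the coefficient field such that, for primes $p\nmid nN_0$,
\begin{equation}\label{eq:cong}
a_p(f)\equiv
\begin{cases}a_p(F)&\text{if }p\nmid Dy,\\ \pm(p+1)&\text{if }p\mid Dy\end{cases}
\pmod{\gn}.
\end{equation}
When $f$ is rational, this holds for $p=n$ too.

For an odd prime $p\nmid d$, let $\mathcal T_p$ consist of the integers $a$ with
$|a|\le2\sqrt p$ such that $p+1-a$ is even, and is divisible by $4$ if $-d$ is a
square modulo $p$. For $p\mid d$, let $\mathcal T_p$ be empty. Since $F$ has a
point of order $2$ and $\Delta_F$ is $-d$ times a square,
$a_p(F)\in\mathcal T_p$ at every prime of good reduction. So for each
$p\nmid N_0$, the prime $\gn$ divides
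\begin{equation}\label{eq:elim}
e_p\left((p+1)^2-a_p(f)^2\right)\prod_{a\in\mathcal T_p}(a-a_p(f)),
\end{equation}
where $e_p=1$ if $f$ is rational and $e_p=p$ otherwise.

\subsection{The sieve}
The sieves of \cite{BS}, which descend from a method of Kraus \cite{Kr}, can be
stated as one test. Suppose that $f$ corresponds to an elliptic curve $E/\Q$,
and let $p\equiv1\pmod n$ be prime. For $\mu_0\in\OO/p\OO$ write
\[
\eta\mu_0^n=\tfrac12(x_0+c_0\sqrt{-d}),\qquad m_0=\tfrac14(x_0^2+dc_0^2),
\qquad x_0,c_0\in\F_p.
\]
Define $a(\mu_0)$ to be the trace of Frobenius of $Y^2=X^3+x_0X^2+m_0X$ when
$c_0m_0\ne0$. Call $\mu_0$ \emph{admissible} if $c_0\ne0$ and
\[
a_p(E)\equiv
\begin{cases}a(\mu_0)&\text{if }m_0\ne0,\\ \pm2&\text{if }m_0=0\end{cases}
\pmod n.
\]
Let $\Phi_p\subseteq\F_p^*/(\F_p^*)^{2n}$ be the set of classes of $c_0$ for
admissible $\mu_0$. Let $B(E,d,n)$ be the set of
$(\beta_3,\beta_5,\beta_7,\beta_{11})\in(\Z/2n\Z)^4$ for which the class of
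\eqref{eq:c} lies in $\Phi_p$ for every such $p$. By \eqref{eq:cong}, the
element $\mu$ of \eqref{eq:eta} is admissible at every $p$. Hence the exponent
vector of a solution belongs to $B(E,d,n)$.

\begin{comp}[{\cite[Section 5]{BS}}]\label{comp:D}
There are $304$ pairs $(f,d)$, up to conjugacy. For $190$ of them, the elements
\eqref{eq:elim} with $p<500$ generate a nonzero ideal whose norm has no prime
factor above $11$. In the other $114$, the form $f$ corresponds to an elliptic
curve $E$. For these pairs and primes $13\le n<10^6$, the set $B(E,d,n)$ is
empty apart from at most six cases. These have $n=13$ and are as follows, with
Cremona's labels.
\[
\begin{array}{|c|c|l|}\hline
E&d&\text{possible elements of }B(E,d,13)\\ \hline
\texttt{462b1}&231&(7,2,19,3),\ (9,1,24,9)\\
\texttt{462f1}&231&(0,15,25,13),\ (15,18,5,0)\\
\texttt{2310j1}&231&(11,6,6,18),\ (24,19,19,5)\\
\texttt{2310l1}&231&(10,5,22,8)\\
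\texttt{2310m1}&231&(5,14,11,21),\ (7,21,19,19)\\
\texttt{2310o1}&15&(1,0,1,1)\\ \hline
\end{array}
\]
\end{comp}

The sets $\Phi_p$ are the ones computed in the second stage of the sieve in
\cite{BS}. The first stage runs over the same curves up to quadratic twist, for
split $p$, and its success means that $\Phi_p$ is empty. We need the output for
only $114\times78493=8948202$ of the $3739782484$ triples $(E,d,n)$ treated
there.

\subsection{Proof of Proposition~\ref{prop:even}}
By Computations~\ref{comp:C} and \ref{comp:D}, only the first five rows of the
table remain. In them $\alpha_3=2\beta_3+1$, $\alpha_5=2\beta_5$ and
$\alpha_7=2\beta_7+1$. At level $462$, formula \eqref{eq:level} requires
$13\mid\beta_5$, and at level $2310$ it requires $\beta_7\not\equiv6\pmod{13}$.
This leaves $(10,5,22,8)$ for \texttt{2310l1} and $(5,14,11,21)$ for
\texttt{2310m1}.

We apply \cite[Lemme 1.6]{HK}: if two elliptic curves over $\Q$ have isomorphic
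mod $n$ representations and multiplicative reduction at distinct primes
$p_1,p_2\ne n$, and the four valuations of their minimal discriminants at
$p_1,p_2$ are prime to $n$, then the product of these valuations is a square
modulo $n$. Our two curves have
\[
|\Delta_E|=2^4\cdot3^{12}\cdot5^3\cdot7\cdot11\quad\text{and}\quad
|\Delta_E|=2^4\cdot3^8\cdot5\cdot7^3\cdot11,
\]
while $\ord_2\Delta_F\equiv1$ and $\ord_q\Delta_F\equiv\alpha_q\pmod{13}$ for
$q=3,5$. For the first curve, the primes $2,3$ give
$1\cdot8\cdot4\cdot12\equiv7$. For the second, the primes $2,5$ give
$1\cdot2\cdot4\cdot1=8$. Neither is a square modulo $13$. \qed

\medskip
\noindent\textbf{Remark.} For \texttt{2310m1}, the pair $2,3$ named in the arXiv
version of \cite{BS} gives a square, which is why we use $2,5$.

%------------------------------
\section{Even $y$ : bounding the exponent}\label{sec:large}
%------------------------------

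Suppose that $y$ is even and that $n\ge10^6$ is prime. Put
\[
\nu=\log n>13.8,\qquad H=\log y\ge\log2,\qquad \xi=\omega/\bar\omega,\qquad
I(r,s)=(\fA/\bar\fA)^r(\bar\fP/\fP)^s.
\]
By Lemma~\ref{lem:factor}, $\xi$ is not a unit, and
\begin{equation}\label{eq:xi}
\xi\OO=I(n,2),\qquad \xi-1=c\sqrt{-d}/\bar\omega,\qquad
|\bar\omega|=\tfrac12y^{n/2}.
\end{equation}
We shall show that $c$ is not very large and that $\xi$ is not very close to
$1$. Together these will contradict \eqref{eq:xi}.

The class of $I(r,s)$ is a square, and the class group has at most three
squares. So the pairs $(r,s)$ with $I(r,s)$ principal form a subgroup of index
at most $3$ in $\Z^2$. Each such ideal has two generators $\pm z$, and $|z|=1$.
Note that $r$ and $\pm z$ together determine $s$.

To find lattice points we use the usual averaging argument: a box of volume $V$
has a translate containing at least $V/C$ points of a given lattice of covolume
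$C$.

\subsection{Determinants and zero lemmas}
Let $K$ and $L$ be positive integers.

\begin{lem}\label{lem:lower}
For $1\le i\le N$ let $z_i$ generate $I(r_i,s_i)$, where the $r_i$ and the $s_i$
lie in intervals of lengths $R$ and $S$. Let
$\Delta=\det(m_{ij}z_i^{\ell_j})\ne0$, where $m_{ij}\in\Z$ and each of
$0,\dots,L-1$ occurs $N/L$ times among the $\ell_j$. If $Q\ge1$ is an integer
prime to $y$, and $\Delta/Q$ is integral at the primes dividing $Q$, then
\[
\log|\Delta|\ge\log Q-\tfrac18NL(RH+S\log2).
\]
\end{lem}

\begin{proof}
The numbers $\ell_j^*=\ell_j-(L-1)/2$ satisfy $\sum\ell_j^*=0$ and
$\sum|\ell_j^*|\le NL/4$. So, as $\varpi$ runs over permutations, the sums
$\sum_i\ell_{\varpi(i)}r_i$ lie between integers $r_-$ and $r_+$ with
$r_+-r_-\le NLR/4$. Define $s_\pm$ likewise. Every term of $\Delta$ lies in
$\mathfrak D=\fA^{r_-}\bar\fA^{-r_+}\bar\fP^{s_-}\fP^{-s_+}$. This ideal is prime
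to $Q$ and has norm at least $(y^R2^S)^{-NL/4}$. Thus $\Delta\in Q\mathfrak D$,
and the norm of $\Delta$ is $|\Delta|^2$.
\end{proof}

\begin{lem}\label{lem:count}
Let $1\le h\le K$ and $g,t\in\CC^N$. Take $hL$ linearly independent vectors in
$\CC^N$, indexed by $(b,\ell)$ with $0\le b<h$ and $0\le\ell<L$, and attach to
each an integer $k\ge0$, its \emph{order}. Suppose that each vector of order
$k<KL$ has the form $(g_i\phi(t_i))_i$ with $\phi$ a polynomial of degree at
most $b+k$. Then the orders add up to at least $h^2L(L-1)/2$.
\end{lem}

\begin{proof}
For $j<hL$, the vectors with $b+k<j$ lie in a space of dimension at most $j$.
So the numbers $b+k$, in increasing order, are at least $0,1,\dots,hL-1$. Add
these inequalities and subtract $\sum b=Lh(h-1)/2$.
\end{proof}

We write the groups $\CC^m\times\CC^*$ additively. The next lemma is a form of
the zero lemma of \cite{LMN}.

\begin{lem}\label{lem:zero1}
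Let $\Sigma\subset\CC\times\CC^*$ have at least $KL$ points. Suppose that their
first coordinates are distinct and that no second coordinate occurs more than
$K$ times. Then no nonzero polynomial $\Psi(X,Z)$ with $\deg_X\Psi<K$ and
$\deg_Z\Psi<L$ vanishes on $\Sigma+\Sigma$.
\end{lem}

\begin{proof}
Suppose that $\Psi=\sum_{j=1}^h\Psi_j(X)Z^{\ell_j}$ does, with all $\Psi_j\ne0$
and the $\ell_j$ distinct. At least $L$ second coordinates occur, so by
Vandermonde we can choose $h$ points $(x_i,z_i)\in\Sigma$ with
$\det(z_i^{\ell_j})\ne0$. Then $\det(\Psi_j(X+x_i)z_i^{\ell_j})$ is a nonzero
polynomial of degree $\sum\deg\Psi_j<KL$. But for each $(x',z')\in\Sigma$ it
vanishes at $X=x'$, where the matrix kills the vector $(z'^{\,\ell_j})_j$.
\end{proof}

Let $G=\CC^2\times\CC^*$, with projections $\pr:G\to\CC^2$ and $z:G\to\CC^*$. A
\emph{horizontal line} is the product of a line in $\CC^2$ and a point of
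$\CC^*$. The following is a variant of the zero estimates in \cite{MV} and in
Laurent's appendix to that paper, whose method goes back to Masser.

\begin{lem}\label{lem:zero2}
Let $\Sigma_1,\Sigma_2,\Sigma_3\subset G$ be finite sets, on each of which $\pr$
is injective. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $z$ takes more than $L$ values on $\Sigma_1$ modulo roots of unity, and
$\pr(\Sigma_1)$ is not covered by $K$ parallel lines;
\item $|\Sigma_2|>3KL$;
\item $|\Sigma_3|>3K^2L$, and no horizontal line contains more than $K$ points
of $\Sigma_3$.
\end{enumerate}
Then no nonzero polynomial $\Psi(X_1,X_2,Z)$, of total degree at most $K$ in
$X_1,X_2$ and degree at most $L$ in $Z$, vanishes on
$\Sigma_1+\Sigma_2+\Sigma_3$.
\end{lem}

\begin{proof}
Suppose that $\Psi$ does, and put
\[
V_1=\{g\in G:\Psi(g+\Sigma_1)=0\},\qquad
V_2=\{g\in G:g+\Sigma_2\subseteq V_1\}\supseteq\Sigma_3.
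\]
The forms of bidegree $(K,L)$ embed $\mathbb P^2\times\mathbb P^1$ as a variety
of degree $3K^2L$, and each $V_i$ is the part in $G$ of a linear section. By
B\'ezout's inequality \cite[Example 12.3.1]{Ful}, the degrees of the irreducible
components of $V_i$ add up to at most $3K^2L$. An irreducible curve in $G$ has
degree at least $K$ unless it is a fibre of $\pr$.

Suppose that $V_1$ contains a surface, with irreducible equation $\phi=0$. The
translates of $\phi$ by $\Sigma_1$ all divide $\Psi$. If $\phi$ involves $Z$,
then $Z^0$ and some $Z^j$ with $j>0$ both occur in it. Comparing the leading
forms of their coefficients, we see that the translates by $\sigma$ and
$\sigma'$ can be proportional only if $z(\sigma)^j=z(\sigma')^j$. Then (i) gives
$\deg_Z\Psi>L$. If $\phi$ does not involve $Z$, it defines a plane curve, which
is either a line or is fixed by no nonzero translation. In both cases (i) gives
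more than $K$ distinct translates. These contradictions show that
$\dim V_1\le1$.

Now let $\mathcal C\subseteq V_2$ be an irreducible curve other than a fibre of
$\pr$. Its translates by $\Sigma_2$ are components of $V_1$ of degree at least
$K$, so two of them coincide by (ii). Hence the stabilizer of $\mathcal C$ is
infinite, and $\mathcal C$ is a coset of a connected one-dimensional algebraic
subgroup of $G$. It is therefore a horizontal line.

So every component of $V_2$ is a point, a fibre of $\pr$ or a horizontal line.
In each case the number of points of $\Sigma_3$ on it is at most its degree.
Thus $|\Sigma_3|\le3K^2L$, contrary to (iii).
\end{proof}

Each zero lemma says that a matrix, with rows indexed by points and columns by
a basis of polynomials, has full column rank. It thus provides a nonzero minor
involving all the columns.

\subsection{The $q$-adic estimate}

\begin{prop}\label{prop:qadic}
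We have $\log|c|<600\,\nu^2H$.
\end{prop}

\begin{proof}
Let $q\in\{3,5,7,11\}$ divide $c$, so that $q\nmid y$. Put $\lambda=\log q<2.4$
and
\[
L=\lfloor3\nu/\lambda\rfloor,\qquad K=\lceil12qLH/\lambda^2\rceil,\qquad
R=\frac{\lambda K}{4H},\qquad S=\lambda K,\qquad N=KL.
\]
Since $1.84<q/\lambda^2<2.5$, we have
\[
L\ge17,\qquad 15L<K\le12.1\,qLH/\lambda^2,\qquad R+1\le K,\qquad R<24\nu<n.
\]
We claim that $q^N\nmid c$. This suffices, because
$N\lambda\le109\,q\lambda^{-3}\nu^2H$ and the sum of $q/\log^3q$ over the four
primes is less than $5.3$.

Suppose that $q^N\mid c$. Then $\xi\equiv1\pmod{q^N}$ by \eqref{eq:xi}. Let
$\Gamma_q\subseteq\Z^2$ be the group of $(r,s)$ for which $I(r,s)$ has a
generator $z\equiv1\pmod q$; this $z$ is unique. The norm one subgroup of
$(\OO/q\OO)^*$ contains $-1$ and has order $q-1$, $q+1$ or $2q$. Hence
$\Gamma_q$ has index at most $3q$.

Complete the primitive vector $\sigma_0=(n,2)$ to a basis $\sigma_0,\sigma_1$ of
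$\Gamma_q$. Let $X$ denote the coefficient of $\sigma_1$, and put
$\delta=z(\sigma_1)$. Then $z\equiv\delta^X\pmod{q^N}$ on $\Gamma_q$, and
$ns-2r$ is a fixed nonzero integer multiple of $X$.

Some $R\times S$ rectangle contains a set $\Sigma$ of at least $RS/(3q)\ge KL$
points of $\Gamma_q$. On $\Sigma$ the function $X$ is injective, as $R<n$, and
each value of $z$ occurs at most $R+1\le K$ times. By Lemma~\ref{lem:zero1}
there is a nonzero determinant $\Delta$ with rows indexed by $N$ points of
$\Sigma+\Sigma$ and columns
\[
\binom Xb z^\ell\qquad(0\le b<K,\ 0\le\ell<L).
\]

On $\Sigma+\Sigma$, the values of $X$ lie in an interval of length
$2nS+4R\le5nK$, with midpoint $X_0$, say. Column operations replace $\binom Xb$
by $(X-X_0)^b/b!$. This has modulus at most $(5n)^be^{K/2}$, because
$(K/2)^b/b!\le e^{K/2}$. Hadamard's inequality gives
\[
\frac1N\log|\Delta|\le\frac K2(\log(5n)+1)+\frac12\log N\le\frac K2(\nu+2.7).
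\]

On the other hand,
\[
z^\ell\equiv\sum_{k<N}\binom Xk(\delta^\ell-1)^k\pmod{q^N}.
\]
So the column $(b,\ell)$ is $\sum_{k=0}^Nq^kf_k$ with $q$-integral vectors
$f_k$, and for $k<N$ the vector $f_k$ is given by a polynomial in $X$ of degree
at most $b+k$. Expand $\Delta$ multilinearly. By Lemma~\ref{lem:count} with
$h=K$, every nonzero term is divisible by $Q=q^{NK(L-1)/2}$.
Lemma~\ref{lem:lower} now gives
\[
\frac1N\log|\Delta|\ge\frac{\lambda K(L-1)}2-\frac L8(2RH+2S\log2)
\ge\frac K2\left(\frac{\lambda L}2-\lambda\right).
\]
As $\lambda L>3\nu-\lambda$, the two bounds imply
$\nu<5.4+3\lambda<12.6$, which is false.
\end{proof}

\subsection{The complex estimate}
Write $\xi=e^{i\eps}$ with $|\eps|\le\pi$.

\begin{prop}\label{prop:complex}
We have $\log|\eps|>-2000\,\nu^2H$.
\end{prop}

\begin{proof}
Put
\[
L=\lfloor\nu\rfloor\ge13,\qquad K=\lfloor500LH\rfloor>4500,\qquad
R=K/H,\qquad S=4K,\qquad W=K/10.
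\]
Then $LR\le500\nu^2<n$. Suppose that the proposition fails, so that
$|\eps|\le e^{-4KL}$.

\medskip
\noindent\emph{Step 1: the points.}
The group
\[
\Gamma=\{(r,s,w)\in\Z^2\times\R:\ e^{iw}\text{ is a generator of }I(r,s)\}
\]
is a lattice in $\R^3$ of covolume $C\in\{\pi,2\pi,3\pi\}$. It contains the
primitive vector $\sigma_0=(n,2,\eps)$. Put
\[
s'=s-2r/n,\qquad w'=w-\eps r/n,\qquad z=e^{iw}.
\]
The change to coordinates $(r,s',w')$ preserves volume and takes $\sigma_0$ to
$(n,0,0)$. So $\pr=(s',w')$ maps $\Gamma$ onto a plane lattice of covolume
$C/n$, with kernel $\Z\sigma_0$. As $\xi$ is not a root of unity, $(\pr,z)$
embeds $\Gamma$ in $G$.

For $0<\tau\le1$, a \emph{$\tau$-box} is the set of points of $\Gamma$ for which
$r,s',w'$ lie in given intervals of lengths $\tau R,\tau S,\tau W$. On a box,
$\pr$ is injective and $s$ varies by at most $S+1$. We have
\[
RSW/C\ge2K^3/(15\pi H)>21K^2L.
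\]
So there are $\tau$-boxes $\Sigma_1,\Sigma_2,\Sigma_3$, with
$\tau=\frac6{16},\frac1{16},\frac9{16}$ respectively, such that
\[
|\Sigma_1|>K^2L,\qquad|\Sigma_2|>3KL,\qquad|\Sigma_3|>3K^2L.
\]
Each of $\Sigma_1+\Sigma_2+\Sigma_3$ and $\Sigma_1+\Sigma_1$ lies in a $1$-box.
Each $\Sigma_i$ has the following two properties.
\begin{enumerate}[label=(\alph*)]
\item \emph{Fewer than $K^2$ of its points share a value of $\pm z$.} Indeed
$r$ then determines $s$, and determines $w$ modulo $\pi$. So there are at most
$(R+1)(W/\pi+1)<K^2$ such points.
\item \emph{At most $K$ of its points lie on a horizontal line.} The
differences of such points lie in a subgroup of $\Gamma$ of rank at most $2$
containing $\sigma_0$. They also lie in the kernel of $z$, which meets
$\Z\sigma_0$ trivially. So they generate a cyclic group. A nonzero generator
has either $r\ne0$, or $r=s=0$ and $|w'|\ge2\pi$. Hence there are at most
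$1+\frac9{16}\max(R,W/2\pi)\le K$ points.
\end{enumerate}

\medskip
\noindent\emph{Step 2: a nonzero determinant.}
There are two cases, which we label by a dimension $m$. In both, the rows will
be points of a $1$-box. We let $u$ and $t$ be the affine functions of $s'$ and
of $w'$ that take the corresponding intervals of this box onto $[-1,1]$.

\smallskip
\emph{Case $m=2$: $\pr(\Sigma_1)$ is not covered by $K$ parallel lines.}
The only roots of unity in $M$ are $\pm1$, so (a) and (b) show that
Lemma~\ref{lem:zero2} applies. Let $X_1,X_2$ be the integer coordinates
attached to a basis of $\pr(\Gamma)$. We obtain a nonzero determinant $\Delta$
of size $N=LK(K+1)/2$ with columns
\[
\binom{X_1}a\binom{X_2}bz^\ell\qquad(a,b\ge0,\ a+b<K,\ 0\le\ell<L).
\]
Let $\Delta_0$ have the same rows and the columns $u^at^bz^\ell$. The affine map
$(u,t)\mapsto(X_1,X_2)$ has Jacobian of modulus
\[
J=\frac{nSW}{4C}\le\frac{nK^2}{10\pi}<\frac{nK^2}{9e}.
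\]
Its linear part acts on forms of degree $j$ with determinant
$\pm J^{j(j+1)/2}$. Therefore $|\Delta/\Delta_0|$ is the product, over all
columns, of
\[
\frac{J^{(a+b)/2}}{a!\,b!}\le(n/e)^{(a+b)/2}\,\frac{(K/3)^a}{a!}\,
\frac{(K/3)^b}{b!}\le(n/e)^{(a+b)/2}e^{2K/3}.
\]
The mean of $(a+b)/2$ is $(K-1)/3$, so
\begin{equation}\label{eq:m2}
\frac1N\log|\Delta/\Delta_0|\le\frac K3(\nu+1).
\end{equation}

\smallskip
\emph{Case $m=1$: $\pr(\Sigma_1)$ is covered by $K$ parallel lines.}
Then a set $\Sigma\subseteq\Sigma_1$ of more than $KL$ points lies over one
line. By (b), no value of $z$ occurs more than $K$ times on $\Sigma$. The
integer $X=ns'=ns-2r$ is not constant on $\Sigma$, since otherwise $r$ and $s$
would be constant and $z$ would take at most two values. So $X$ is a coordinate
on the line. Lemma~\ref{lem:zero1} gives a nonzero determinant $\Delta$ of size
$N=KL$, with rows in $\Sigma+\Sigma$ and columns $\binom Xbz^\ell$, where
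$0\le b<K$ and $0\le\ell<L$. On these rows $t$ is an affine function of $u$.

Let $\Delta_0$ have the same rows and the columns $u^bz^\ell$. As $X-2nKu$ is
constant, $|\Delta/\Delta_0|$ is the product over all columns of
$(2nK)^b/b!\le(4n)^be^{K/2}$. Hence
\begin{equation}\label{eq:m1}
\frac1N\log|\Delta/\Delta_0|\le\frac K2(\nu+3).
\end{equation}

\medskip
\noindent\emph{Step 3: $\Delta_0$ is small.}
Let $T_k$ be the Chebyshev polynomials, so that $|T_k|\le1$ on $[-1,1]$. For
real $\theta$ and $|t|\le1$,
\begin{equation}\label{eq:cheb}
e^{i\theta t}=\sum_{k\ge0}\gamma_k(\theta)T_k(t),\qquad
\sum_{k\ge0}|\gamma_k(\theta)|e^{4k}\le2e^{|\theta|\cosh4}.
\end{equation}
To see this, put $t=(\zeta+\zeta^{-1})/2$. The Laurent series of $e^{i\theta t}$
in $\zeta$ is symmetric and is majorized by that of $e^{|\theta|t}$, which we
evaluate at $\zeta=e^4$.

On our box, $w=w_0+Wt/2+\eps(r-r_0)/n$ with constants $w_0,r_0$ and
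$|r-r_0|\le R/2$. Put $\ell^*=\ell-(L-1)/2$. Multiplying the rows and columns of
$\Delta_0$ by numbers of modulus $1$, we may replace $z^\ell$ by
\[
e^{i\ell^*Wt/2}\,e^{i\ell^*\eps(r-r_0)/n}.
\]
This differs from $e^{i\ell^*Wt/2}$ by at most $|\eps|LR/(4n)\le e^{-4KL}$. So
each column is a combination of vectors with entries of modulus at most $1$.
For each $k\ge0$ there is the vector given by $T_k(t)$ times the monomial of
the column; it has coefficient $\gamma_k(\ell^*W/2)$ and we give it order $k$.
There is also one remainder vector; it has coefficient $e^{-4KL}$ and we give
it order $KL$.

Expand the determinant multilinearly and consider a nonzero term. If $m=1$,
apply Lemma~\ref{lem:count} with $h=K$ and the variable $u$. If $m=2$, apply it
for each $a$ to the columns with that value of $a$, taking $h=K-a$, $g=u^a$ and
the variable $t$. The sum of the orders is at least
\[
\tfrac12K^2L(L-1)\quad(m=1),\qquad
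\tfrac12L(L-1)\sum_{h=1}^Kh^2\quad(m=2).
\]
In both cases it is at least $\Omega=NK(L-1)/(m+1)$. By Hadamard's inequality
and \eqref{eq:cheb},
\[
|\Delta_0|\le N^{N/2}e^{-4\Omega}\prod_{\text{columns}}
3\exp\left(\tfrac12|\ell^*|W\cosh4\right).
\]
The mean of $|\ell^*|$ is at most $L/4$. Also $(\cosh4)/80<0.342$ and
$\log(3\sqrt N)\le\log(3KL)<0.006KL$. Thus
\begin{equation}\label{eq:upper}
\frac1N\log|\Delta_0|\le-\frac{4K(L-1)}{m+1}+0.348\,KL.
\end{equation}

\medskip
\noindent\emph{Step 4: the contradiction.}
Lemma~\ref{lem:lower} with $Q=1$ gives
\[
\frac1N\log|\Delta|\ge-\frac L8\bigl(K+(4K+1)\log2\bigr)>-0.472\,KL.
\]
Combine this with \eqref{eq:upper} and with \eqref{eq:m2} or \eqref{eq:m1}. We
find
\[
4(L-1)<\nu+1+2.46L\quad(m=2),\qquad 4(L-1)<\nu+3+1.64L\quad(m=1).
\]
Since $\nu<L+1$, these give $0.54L<6$ and $1.36L<8$. Both contradict $L\ge13$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:bound} and \ref{thm:main}}
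From \eqref{eq:xi} and $\pi\sqrt{231}<2^6\le y^6$, we have
\[
|\eps|\le\tfrac\pi2|\xi-1|=\pi|c|\sqrt d\,y^{-n/2}<|c|\,y^{6-n/2}.
\]
Propositions~\ref{prop:qadic} and \ref{prop:complex} therefore give
\[
n<5200\log^2n+12.
\]
At $n=10^6$ the right-hand side is less than $993000$, and its ratio to $n$
decreases from there on. This proves Theorem~\ref{thm:bound}.

It follows that the solutions with prime $n\ge5$ are the $17$ listed in
Propositions~\ref{prop:odd} and \ref{prop:even}: eleven with $n=5$, five with
$n=7$ and one with $n=13$. The only perfect powers among their values of $y$
are $4$, $8$ and $9$. The values $4$ and $9$ give four solutions with $n=10$,
four with $n=14$ and one with $n=26$. The value $8$ gives the solution with
$n=15$, which was counted in Section~\ref{sec:34}. The total is
$1214+17+9=1240$, distributed as in Theorem~\ref{thm:main}. \qed

%------------------------------
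\section{Concluding remarks}
%------------------------------

The shape of the boxes in Proposition~\ref{prop:complex} matters. The exponent
$s$ ranges over an interval of length about $4K$, whereas the argument $w$
ranges over one of length about $K/10$. In a box built on the exponents of fixed
generators, the range of $w$ would grow with that of $s$. Keeping it short is
what allows a saving of $e^{-4}$ for each unit of order.

We chose round parameters so that the inequalities are easy to check, and some
improvement of the bound $10^6$ is certainly available. We do not know how to
lower it far enough to dispense with the sieve altogether.

\end{document}
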